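\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent\underline{Proof}: }

\begin{document}
\begin{center}
\Large\bf The sharp threshold for recovering singularities from backscattering
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\noindent Abstract: We show that the singularities of the backscattering data do not determine the singular support of a real, compactly supported potential on $\R^n$, $n\geq 2$. Two such potentials can have the same data modulo smooth functions, although one vanishes on a ball in which the other has an arbitrarily prescribed wave front set. We also find the exact Sobolev order at which recovery fails. For potentials with $s$ derivatives in the Wiener algebra, the singularities of the data determine the $H^\sigma$ wave front set if and only if $\sigma\leq 2s+2$. The examples use double reflections in small corner reflectors to cancel a true echo to infinite order.
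\end{footnotesize}

\section{Introduction}

Let $q$ be a bounded, compactly supported function on $\R^n$, $n\geq2$. A plane wave $\delta(t-x\cdot\omega)$ evolving under $\partial_t^2-\triangle+q$ sends an echo back in the direction $-\omega$. These echoes form the backscattering kernel. Up to a constant and a power of the frequency $k$, its Fourier transform in time is
\begin{equation}\label{amp}
a_q(\xi)=\int e^{ik\omega\cdot x}q(x)u(x)\,dx,\qquad \xi=-2k\omega,
\end{equation}
where $u=e^{ik\omega\cdot x}-R(k)(qu)$ and $R(k)=(-\triangle-k^2-i0)^{-1}$. The amplitude $a_q$ is defined for large $|\xi|$, and its linearization at $q=0$ is $\hat q$. The \underline{Born approximation} $q_B$ is the inverse Fourier transform of $a_q$, smoothly cut off to large $|\xi|$. Its class modulo $C^\infty$ records the singularities of the data.

\subsection{Statement of the problem and main results}

Greenleaf and Uhlmann \cite{GU}, and Eswarathasan \cite{Es} for nested submanifolds, recovered the location and principal symbol of a conormal singularity from the singularities of the backscattering. Behind this work lies a general question: do the singularities of the data determine where an arbitrary potential is singular? The difficulty is that multiple scattering creates new singularities in the data; see \cite[Section 7]{Es}. We prove that these can cancel true singularities completely, and we determine how weak a singularity must be for this to happen.

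For $s\geq0$, let $\B^s$ be the space with norm
\[
\|f\|_s=(2\pi)^{-n}\int\jb{\eta}^s|\hat f(\eta)|\,d\eta ,
\]
and let $\B^s_c$ consist of its compactly supported elements. Then $\B^s_c\subset H^s\cap C^{\lfloor s\rfloor}$. We write $WF^\sigma$ for the $H^\sigma$ wave front set.

\begin{thm}\label{hide}
Let $n\geq2$, $s\geq0$ and $\varepsilon>0$. Let $\Gamma$ be a nonempty closed conic subset of $\{|x|\leq\frac1{20}\}\times(\R^n\backslash0)$ that is invariant under $\xi\mapsto-\xi$. There are real potentials $q_1,q_2\in\B^s_c$, of norm less than $\varepsilon$, such that
\begin{enumerate}
\item $q_1=0$ on $\{|x|<1\}$ and $q_1=q_2$ on $\{|x|>1\}$;
\item over $\{|x|<1\}$, $WF(q_2)=WF^\sigma(q_2)=\Gamma$ for every $\sigma>2s+2$;
\item $a_{q_1}-a_{q_2}$ and all of its derivatives are $O(|\xi|^{-\infty})$, so that $(q_1)_B-(q_2)_B$ is a Schwartz function.
\end{enumerate}
\end{thm}

\noindent The symmetry of $\Gamma$ is necessary for a real potential. After a dilation, $\Gamma$ may lie over any compact set.

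\begin{thm}\label{recover}
Let $n\geq2$ and $0\leq s\leq s'$. Let $q,q_1,q_2\in\B^s_c\cap H^{s'}$ be real or complex, and of any size.
\begin{enumerate}
\item For $\sigma\leq s+s'+1$,
\[
WF^\sigma(q_B)=WF^\sigma(q),\qquad WF^\sigma(q_B-q)\subset WF^{\sigma-1}(q).
\]
\item If $(q_1)_B-(q_2)_B\in C^\infty$, then for $\sigma\leq s+s'+2$,
\[
WF^\sigma(q_1)=WF^\sigma(q_2),\qquad WF^\sigma(q_1-q_2)\subset WF^{\sigma-1}(q_1).
\]
\end{enumerate}
\end{thm}

\noindent One can always take $s'=s$, so the two theorems give an exact threshold.

\begin{cor}
For real potentials in $\B^s_c$, the class of $q_B$ modulo $C^\infty$ determines $WF^\sigma(q)$ if and only if $\sigma\leq2s+2$.
\end{cor}

Theorem \ref{recover} also recovers symbols. Suppose that, in some open conic set, $q_1$ and $q_2$ are classical conormal distributions of order $\mu$ for a submanifold of codimension $d$. If $-\mu-\frac d2\leq s+s'+2$, the last inclusion shows that their principal symbols agree there. The other singularities of the potentials may be much stronger and may have any geometry.

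Two limitations should be stated. Our potentials are continuous, so Theorem \ref{recover} does not cover the unbounded potentials allowed in \cite{GU,Es}. Also, Theorem \ref{hide} concerns data modulo smooth functions. We do not decide whether the exact backscattering data determine a compactly supported potential.

\subsection{Previous results}

\noindent 1) \underline{Conormal potentials}: In addition to \cite{GU,Es}, Joshi \cite{Jo} recovered the full singularity across the boundary of a convex or normally accessible domain. These works assume a conormal structure from the start.

\noindent 2) \underline{General potentials}: The recovery of singularities from a Born approximation goes back to P\"aiv\"arinta and Somersalo \cite{PS}. For backscattering, see Ola, P\"aiv\"arinta and Serov \cite{OPS}, Ruiz and Vargas \cite{RV}, Reyes and Ruiz \cite{RR}, Belti\c{t}\u{a} and Melin \cite{BM}, and Mero\~no \cite{Me1,Me2}. The closest results are those of \cite{Me1}. If $q\in H^{s'}$ has compact support and $s'\geq\frac{n-1}2$, then $q-q_B\in H^\sigma_{loc}$ for $\sigma<s'+1$, and no gain of more than one derivative is possible. That limitation concerns the error $q-q_B$; it does not decide which singularities the data determine. For $s'>\frac n2$, Theorem \ref{recover} reads $WF^\sigma(q)$ from $q_B$ for all $\sigma<2s'-\frac n2+1$. We know of no earlier pair of potentials with different singular supports and the same data modulo $C^\infty$.

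\noindent 3) \underline{Uniqueness}: Generic results were obtained by Eskin and Ralston \cite{ER}, Stefanov \cite{St}, and Melrose and Uhlmann \cite{MU}. Rakesh and Uhlmann \cite{RU} proved uniqueness when the difference of the potentials has controlled angular derivatives.

\subsection{Outline of the paper}

Section \ref{pre} puts the Born series into a convenient form, and Section \ref{wp} evaluates its terms on wave packets.

Section \ref{geo} describes the mechanism of Theorem \ref{hide}. As is familiar in radar imaging, two perpendicular mirrors return an echo that seems to come from the intersection of their planes. We give $q_1$ and $q_2$ the same mirrors, and give $q_2$ a smooth bump between them. Single reflections miss the bump, while double reflections cross it. The difference of the data therefore contains a false echo, whose profile we can prescribe.

Section \ref{sob} proves the estimates needed for Theorem \ref{recover}. It adapts Bony's paraproduct \cite{Bo}. The doubling of regularity has a precedent in the work of Rauch \cite{Ra} and Bony on nonlinear equations.

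Both theorems are proved in Section \ref{sip}. There, errors are removed by successive quadratic corrections in the manner of Nash \cite{Na}. The final sum follows the usual construction of a distribution with a given wave front set \cite[Theorem 8.1.4]{Ho}.

\section{Preliminaries}\label{pre}

We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and write $a\lesssim b$ for $a\leq Cb$. Recall that $(x,\xi)\notin WF^\sigma(f)$ if $\jb\eta^\sigma\widehat{\psi f}(\eta)$ is square integrable on a cone about $\xi$, for some $\psi\in C_0^\infty$ equal to $1$ near $x$. Clearly $\|f\|_{L^\infty}\leq\|f\|_s$. By Young's inequality, multiplication by a test function maps $\B^s$ into $\B^s\cap H^s$.

\subsection{The free resolvent}

Suppose that all potentials are supported in $\{|x|\leq\rho\}$, and let $1_\rho$ be the indicator function of this ball. Fix $\chi\in C_0^\infty(-T,T)$ with $\chi=1$ on $[0,2\rho+1]$. For $k\geq1$ and $P\in\R^n$, set
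\begin{equation}\label{mult}
G(k,P)=\int_0^\infty\chi(t)e^{ikt}\frac{\sin t|P|}{|P|}\,dt
=\frac{F(|P|-k)-F(-|P|-k)}{2|P|},
\end{equation}
where $F(\tau)=i\int_0^\infty\chi(t)e^{-it\tau}dt$. Integration by parts shows that $F$ is a symbol of order $-1$, with $F(\tau)=\tau^{-1}+O(|\tau|^{-\infty})$.

\begin{lem}\label{res}
We have $|G(k,P)|\lesssim k^{-1}$. For each $c>0$,
\begin{equation}\label{off}
G(k,P)=(|P|^2-k^2)^{-1}+O(k^{-\infty})\quad\text{when }\big||P|-k\big|\geq ck .
\end{equation}
Moreover, $1_\rho(R(k)-G(k,D))1_\rho$ and its $k$-derivatives are $O(k^{-\infty})$ as operators on $L^2$.
\end{lem}

\pf Two integrations by parts give
\[
(|P|^2-k^2)G=1-\int_0^\infty(\chi''+2ik\chi')e^{ikt}\frac{\sin t|P|}{|P|}\,dt .
\]
Since $\chi'$ vanishes on $[0,1]$, further integrations by parts give (\ref{off}). This bounds $G$ for $|P|\leq k/2$, and (\ref{mult}) bounds it for $|P|\geq k/2$.

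The resolvent is given by (\ref{mult}) without the factor $\chi$, as a limit from $\operatorname{Im}k>0$. For $t\geq2\rho+1$ and $|x-x'|\leq2\rho$, the kernel of $\sin(t|D|)/|D|$ is $c_n(t^2-|x-x'|^2)^{-(n-1)/2}$, where $c_n=0$ for odd $n$. This is a symbol in $t$, so the last claim also follows by integration by parts. $\blacksquare$

\subsection{Born series}

Let $Q_1(f)=\hat f$. For $j\geq2$, let
\begin{equation}\label{Q}
Q_j(f_1,\dots,f_j)(\xi)=\int\prod_{l=1}^j\hat f_l(\eta_l)\prod_{l=1}^{j-1}G\Big(\frac{|\xi|}2,P_l\Big)\frac{d\eta_1\cdots d\eta_{j-1}}{(2\pi)^{n(j-1)}},
\end{equation}
where $\eta_1+\dots+\eta_j=\xi$ and $P_l=-\frac\xi2+\eta_1+\dots+\eta_l$. By Lemma \ref{res},
\begin{equation}\label{conv}
|Q_j(f_1,\dots,f_j)(\xi)|\lesssim|\xi|^{1-j}\,\big(|\hat f_1|*\dots*|\hat f_j|\big)(\xi),\qquad|\xi|\geq2 .
\end{equation}

\begin{lem}\label{born}
For each $K$ there is $k_0\geq1$ with the following property. If $\|q\|_{L^\infty},\|q'\|_{L^\infty}\leq K$, $|\xi|\geq2k_0$ and $J\geq1$, then
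\[
a_q=\sum_{j=1}^J(-1)^{j-1}Q_j(q,\dots,q)+E_J(q),
\]
where $|E_J(q)|\lesssim\jb\xi^{-J}$ and $|E_J(q)-E_J(q')|\lesssim\jb\xi^{-J}\|q-q'\|_{L^\infty}$. If $a_q-a_{q'}=O(|\xi|^{-\infty})$, then the same is true of all its derivatives.
\end{lem}

\pf Lemma \ref{res} gives $\|1_\rho R(k)1_\rho\|\lesssim k^{-1}$. The Neumann series for $u$ therefore converges geometrically for $k\geq k_0$, and
\[
a_q(\xi)=\sum_{j\geq1}(-1)^{j-1}\int e^{ik\omega\cdot x}q\,(R(k)q)^{j-1}e^{ik\omega\cdot x}\,dx .
\]
Each term with $j>J$ contains at least $J$ resolvents. In the other terms, replacing $R(k)$ by $G(k,D)$ produces $Q_j$, at a cost of $O(k^{-\infty})$. Both estimates follow by multilinearity.

The $k$-derivatives of $1_\rho R(k)1_\rho$ are bounded, so each derivative of $a_q$ is polynomially bounded. The last claim follows from the interpolation inequalities for derivatives on unit balls. $\blacksquare$

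\subsection{Envelopes and factorization}

\begin{defn}
An \underline{envelope} is a family $a=a_N$, $N\geq3$, of smooth functions supported in a fixed compact set, with each derivative bounded uniformly in $N$. A \underline{packet} with \underline{carrier} $\eta\in\R^n$ is a family $e^{iN\eta\cdot x}a_N(x)$, where $a$ is an envelope.
\end{defn}

We need the following result of Dixmier and Malliavin \cite[Lemme 2.5]{DM}; see also \cite[Section 2]{Fr}.

\begin{thm*}
Let $r>0$ and let $c_0,c_1,\dots$ be positive. There are $\varphi_0,\varphi_1\in C_0^\infty(-r,r)$ and scalars $\gamma_l$ with $|\gamma_l|\leq c_l$ such that $\varphi_0+\sum_l\gamma_l\varphi_1^{(l)}=\delta$, with convergence in $\mathcal E'(\R)$.
\end{thm*}

\begin{lem}\label{fact}
Let $g$ be an envelope supported in $\{|y|\leq r\}$. Then $g$ is a sum of two terms of the form
\begin{equation}\label{form}
\int\varphi(\tau)H(y+\tau e_2)\,d\tau ,
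\end{equation}
where $\varphi\in C_0^\infty(-r,r)$ and $H$ is an envelope supported in $\{|y|\leq r\}$.
\end{lem}

\pf Take $c_l=2^{-l}(1+\sup_N\|g_N\|_{C^{2l}})^{-1}$. Then $H_1=\sum_l(-1)^l\gamma_l\partial_2^lg$ converges in $C^\infty$, uniformly in $N$. The two terms are given by the pairs $(\varphi_0,g)$ and $(\varphi_1,H_1)$. $\blacksquare$

\section{Multiple scattering of wave packets}\label{wp}

Fix carriers $\eta_1,\dots,\eta_j$, with sum $\ell$. If $\ell\neq0$, set
\[
\kappa=\frac{|\ell|}2,\qquad\omega=-\frac\ell{|\ell|},\qquad\pi_l=\kappa\omega+\eta_1+\dots+\eta_l .
\]
The momenta $\pi_l$ run from $\pi_0=\kappa\omega$ to $\pi_j=-\kappa\omega$.

\begin{defn}
A \underline{chain} is a sequence of points $z_1,\dots,z_j\in\R^n$ with
\[
z_{l+1}=z_l+t_l\pi_l/\kappa,\qquad0\leq t_l\leq T,
\]
where $t_l=0$ whenever $|\pi_l|\neq\kappa$. Its \underline{apparent position} is
\begin{equation}\label{app}
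y=\tfrac12(z_1+z_j)+\tfrac12(t_1+\dots+t_{j-1})\,\omega .
\end{equation}
\end{defn}

\noindent The pair $(y,t)$ determines the chain, by the formula
\begin{equation}\label{z}
z_h(y,t)=y-\sum_{l=1}^{j-1}t_l\Big(\big(1_{h\leq l}-\tfrac12\big)\frac{\pi_l}\kappa+\frac\omega2\Big).
\end{equation}

\begin{prop}\label{packet}
Let $f_l=e^{iN\eta_l\cdot x}a_l$ be packets supported in compact sets $K_l$. Let $L>0$ and $|\xi|\geq2$.
\begin{enumerate}
\item If $\ell=0$, then $|Q_j(f_1,\dots,f_j)(\xi)|\lesssim\jb\xi^{-L}$, uniformly in $N$.
\item If $\ell\neq0$, let $Y$ be the set of apparent positions of chains with $z_l\in K_l$ for all $l$. There is an envelope $g$, supported in $Y$, such that
\[
Q_j(f_1,\dots,f_j)(\xi)=N^{1-j}\,\hat g(\xi-N\ell)+O(N^{-L}\jb\xi^{-L}).
\]
\item If, in addition, $|\pi_l|=\kappa$ for all $l$, then
\[
g(y)=\Big(\frac i{2\kappa}\Big)^{j-1}\int_{[0,\infty)^{j-1}}\prod_{l=1}^ja_l(z_l(y,t))\prod_{l=1}^{j-1}\chi(t_l)\,dt+N^{-1}g'(y),
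\]
where $g'$ is an envelope supported in $Y$.
\end{enumerate}
\end{prop}

\pf Part 1 follows from (\ref{conv}). For the other parts, write the integration variables in (\ref{Q}) as $N\eta_l+\zeta_l$, and put $\zeta=\sum\zeta_l=\xi-N\ell$. Then $P_l=N\pi_l+\nu_l$, where $\nu_l=\zeta_1+\dots+\zeta_l-\frac\zeta2$.

The $\hat a_l$ decrease rapidly, uniformly in $N$. The region $\max|\zeta_l|>N^{1/4}$ therefore contributes $O(N^{-\infty}\jb\zeta^{-\infty})$. This remains true if the factors $G$ are replaced by polynomially bounded functions. In the complementary region we expand each factor $G$ by Taylor's formula.

If $|\pi_l|\neq\kappa$, then (\ref{off}) gives an expansion $N^{-2}\sum_{r\geq0}N^{-r}p_r$, where the $p_r$ are polynomials in $\zeta_1,\dots,\zeta_j$. If $|\pi_l|=\kappa$, then
\[
|P_l|-\frac{|\xi|}2=\frac{\pi_l\cdot\nu_l}\kappa+\frac{\omega\cdot\zeta}2+O\big(N^{-1}\max_h|\zeta_h|^2\big),
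\]
and (\ref{mult}) gives the expansion
\[
\frac i{2\kappa N}\int_0^\infty\chi(t_l)e^{-it_l(\pi_l\cdot\nu_l/\kappa+\omega\cdot\zeta/2)}\Big(1+\sum_{r\geq1}N^{-r}\tilde p_r\Big)dt_l+N^{-2}\sum_{r\geq0}N^{-r}p_r .
\]
Here the $\tilde p_r$ are polynomials in $t_l,\zeta_1,\dots,\zeta_j$, and the last sum comes from $F(-|P|-k)$. In all cases the $r$th polynomial has degree at most $2r$ in the $\zeta$ variables. Truncating far enough, we make the error in $Q_j$ of size $O(N^{-2L}\jb\zeta^{-L})$. This suffices, since $\jb\xi\lesssim N\jb\zeta$.

Now remove the restriction on the $\zeta_l$, and take the inverse Fourier transform in $\zeta$. The total phase is $\sum_h\zeta_h\cdot z_h(y,t)$, with $z_h$ as in (\ref{z}) and with $t_l=0$ for each factor that has no $t_l$ integral. Each term is thus an integral over $t$ of a product of derivatives of the $a_h$, evaluated at the points $z_h(y,t)$. It is an envelope supported in $Y$, multiplied by $N^{1-j-r}$ for some integer $r\geq0$. In the situation of part 3, the displayed integral is the only term with $r=0$. $\blacksquare$

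\section{Corner reflectors}\label{geo}

In this section $\Omega$ is a closed ball of radius $1$, whose center is within $\frac1{20}$ of the origin. We fix $V,p\in C_0^\infty(\R^n)$. We assume that $\supp p\subset\Omega$, and that $p>0$ at the interior points of $\Omega$ whose distance from its center exceeds $\frac1{10}$. We take $\rho=2$ in (\ref{mult}).

\subsection{Geometry determined by the reflectors}

Put $e=e_1+e_2$. Choose $d_1,d_2,\ldots\in(1.1,1.2)$ whose pairwise ratios are irrational, and let $\epsilon_\mu=(-1)^\mu$. We use the following \underline{sites}, each with a \underline{normal}:
\[
\begin{array}{ll}
O=0,&\text{with normal }e,\\
A_\mu=\epsilon_\mu d_\mu e_1,&\text{with normal }e_2,\\
B_\mu=\epsilon_\mu d_\mu e_2,&\text{with normal }e_1 .
\end{array}
\]
The pair $(A_\mu,B_\mu)$ is the $\mu$th \underline{reflector}. A packet \underline{at a site} is supported near that site, and its carrier is a nonzero integer multiple of the normal.

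\begin{defn}
A \underline{word} is a finite sequence whose letters are $V$, $p$, or packets at sites. The letters $V$ and $p$ have carrier $0$. A letter is \underline{inner} if it is $p$ or a packet at $O$. A word is \underline{admissible} if it has an inner letter, has $\ell\neq0$, and has a chain in which each packet lies exactly at its site and each letter $p$ lies in $\Omega$.
\end{defn}

\noindent Admissibility does not depend on the envelopes.

\begin{lem}\label{rays}
For an admissible word, $\ell=me$ with $m$ a nonzero integer, and every chain as in the definition has apparent position $0$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] The carriers at $O$ sum to $me$, and those at each other site sum to $0$.
\item[(b)] For some $\mu$ with $\epsilon_\mu m>0$, the carriers at $A_\mu$ sum to $me_2$, those at $B_\mu$ sum to $me_1$, and those at each other site sum to $0$. The inner letters occur on the part of the chain between $A_\mu$ and $B_\mu$.
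\end{enumerate}
\end{lem}

\pf Divide the chain into maximal runs of consecutive equal points. The momenta entering and leaving a run have length $\kappa$. A run contains packets from at most one site, so these two momenta differ by an integer multiple of one normal. They are therefore equal, or are distinct mirror images of each other. In the second case we call the run a bounce.

Adding an incoming half-line with direction $\omega$ and an outgoing half-line with direction $-\omega$, we obtain a broken ray whose vertices are the bounces. There is at least one bounce, since $\ell\neq0$. The point (\ref{app}) does not change when $z_1$ or $z_j$ slides along these half-lines, so it can be computed from the first and last bounces.

Both legs at a bounce $A_\mu$ have a nonzero $e_2$ component, so neither can join $A_\mu$ to another site on the $e_1$ axis. The analogous statement holds at $B_\mu$. Hence a bounce at $O$ must be the only bounce, and otherwise the bounces alternate between the two axes. After a leg from $A_\mu$ to $B_{\mu'}$, reflection preserves the $e_2$ component of the direction. Then $|x_2|$ keeps increasing, and the ray never returns to the $e_1$ axis. The same argument applies with the axes exchanged, so there are at most two bounces.

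\vskip.2cm\noindent\underline{Case 1}: One bounce. Then $\ell$ is parallel to the normal, and the whole ray lies on the normal line through the site. For $A_\mu$ and $B_\mu$, this line has distance $d_\mu>1.1$ from the origin and misses $\Omega$. Since the word has an inner letter, the site must be $O$. This gives (a), and $y=0$.

\vskip.2cm\noindent\underline{Case 2}: Two bounces, at $A_\mu$ and $B_{\mu'}$. Let the changes of momentum there be $m_2e_2$ and $m_1e_1$, so that $\ell=m_1e_1+m_2e_2$. In either order of traversal, the middle leg shows that $m_2e_2-m_1e_1$ is a positive multiple of $B_{\mu'}-A_\mu$. Thus $d_{\mu'}/d_\mu$ is rational. It follows that $\mu=\mu'$ and $m_1=m_2=m$, with $\epsilon_\mu m>0$. Hence $\omega=-\epsilon_\mu e/\sqrt2$ and
\[
y=\tfrac12(A_\mu+B_\mu)+\tfrac12|A_\mu-B_\mu|\,\omega=0 .
\]
The two half-lines stay in $\{|x|\geq d_\mu\}$ and miss $\Omega$. This gives (b). $\blacksquare$

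\begin{cor}\label{shrink}
Fix the sites and carriers of a word that has an inner letter and $\ell\neq0$. Suppose that its packets are supported within distance $r$ of their sites, and let $Y$ be as in Proposition \ref{packet}. If the word is not admissible, then $Y$ is empty for small $r$. If it is admissible, then $Y$ lies in a ball about $0$ whose radius tends to $0$ with $r$.
\end{cor}

\pf The chains in question lie in a compact set. Any limit of them as $r\to0$ is a chain as in the definition of admissibility. Now apply Lemma \ref{rays}. $\blacksquare$

\subsection{Prescribing a false echo}

\begin{prop}\label{echo}
Let $m$ be an integer with $\epsilon_\mu m>0$, and let $g$ have the form (\ref{form}) with $r$ small. There are packets $v$ at $A_\mu$ and $w$ at $B_\mu$, with carriers $me_2$ and $me_1$ and supported within $4r$ of these sites, such that for each $L$
\[
Q_3(v,p,w)+Q_3(w,p,v)=\big(N^{-2}\hat g+N^{-3}\hat g'\big)(\xi-Nme)+O(N^{-L}\jb\xi^{-L}).
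\]
Here $g'$ is an envelope whose support shrinks to $0$ as $r\to0$.
\end{prop}

\pf Let $a$ and $b$ be the envelopes of $v$ and $w$, which we choose below. Here $\kappa=|m|/\sqrt2$. For the word $(v,p,w)$ we have $\pi_1=\pi_2=\frac m2(e_2-e_1)$, so part 3 of Proposition \ref{packet} applies. With $\lambda=\epsilon_\mu(t_1+t_2)/\sqrt2$, formula (\ref{z}) gives
\[
z_1=y+\lambda e_1,\qquad z_3=y+\lambda e_2 ,
\]
and $z_2$ runs over the segment between these points. On the support of the integrand, $\chi(t_1)=\chi(t_2)=1$. Also, the endpoints of the segment lie outside $\Omega$ and its midpoint lies inside. The integral of $p$ over the segment is therefore $X(z_3)$, where
\[
X(x)=\int_{\R}p\Big(x+t\,\frac{e_2-e_1}{\sqrt2}\Big)dt .
\]
For $x=B_\mu$, the distance from this line to the center of $\Omega$ is between $0.7$ and $0.9$. Hence $X>0$ near $B_\mu$.

The word $(w,p,v)$ traverses the same segments backwards and has the same leading term. The sum of the two leading terms is
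\begin{equation}\label{lead}
-\frac{\sqrt2}{m^2}\int_\R a(y+\lambda e_1)\,(Xb)(y+\lambda e_2)\,d\lambda .
\end{equation}
Write $x=(x_1,x_2,x'')$ and $d=\epsilon_\mu d_\mu$. Let $\psi$ be a cutoff that equals $1$ within $3r$ of $A_\mu$ and is supported within $4r$ of it. Set
\[
a(x)=\varphi(x_1-d)\psi(x),\qquad b(x)=-\frac{m^2}{\sqrt2}\,\frac{H(x_1,\,x_1+x_2-d,\,x'')}{X(x)} .
\]
Substitute $\tau=y_1+\lambda-d$ in (\ref{lead}). Wherever $\varphi(\tau)H(y+\tau e_2)\neq0$, we have $\psi(y+\lambda e_1)=1$. Thus (\ref{lead}) equals $\int\varphi(\tau)H(y+\tau e_2)\,d\tau=g(y)$. The statement about $g'$ follows from Corollary \ref{shrink}. $\blacksquare$

\section{Sobolev estimates}\label{sob}

Let $\theta(\xi)$ be the high frequency cutoff used to define $q_B$, and let $\mathcal Q_j$ be the inverse Fourier transform of $\theta Q_j$. Fix $J$, and let $2\leq j\leq J$ and $0<\delta<\frac1{10J}$. Choose $\beta\in C_0^\infty(\{|\eta|<2\})$ equal to $1$ for $|\eta|\leq1$, and put $\beta_l=\beta(\eta_l/(\delta|\xi|))$.

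Insert $1=\prod_l(\beta_l+(1-\beta_l))$ into (\ref{Q}) and expand. Since $\sum\eta_l=\xi$, we have $\prod_l\beta_l=0$. Therefore
\begin{equation}\label{para}
\mathcal Q_j(f_1,\dots,f_j)=\sum_{h=1}^jS_{j,h}f_h+\mathcal R_j(f_1,\dots,f_j).
\end{equation}
The term $S_{j,h}f_h$ carries the factor $\prod_{l\neq h}\beta_l$, and we regard it as a linear operator acting on $f_h$. Each term of $\mathcal R_j$ has at least two variables with $|\eta_l|\geq\delta|\xi|$.

\begin{lem}\label{rem}
If $f_1,\dots,f_j\in\B^s_c\cap H^{s'}$, then $\mathcal R_j\in H^{s+s'+j-1}$. If $j=2$ and one of $f_1,f_2$ also lies in $\B^{s+1}$, then $\mathcal R_2\in H^{s+s'+2}$.
\end{lem}

\pf If $|\eta_h|,|\eta_l|\geq\delta|\xi|$, then $|\xi|^{s+s'}\lesssim\jb{\eta_h}^s\jb{\eta_l}^{s'}$. Estimate as in (\ref{conv}) and apply Young's inequality, with $\jb\eta^{s'}\hat f_l$ in $L^2$ and the other factors in $L^1$. For the second claim, let $f_h$ be the factor in $\B^{s+1}$ and replace $s$ by $s+1$. $\blacksquare$

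We identify conic sets with subsets of $\R^n\times S^{n-1}$, and write $[W]_r$ for the closed $r$-neighborhood of $W$.

\begin{lem}\label{micro}
Let $S=S_{j,h}$, with $f_l\in\B^0_c$ for $l\neq h$. There is a constant $C_0$, independent of $\delta$, such that for all $f\in\B^0_c$ and $\tau\in\R$,
\[
WF^{\tau+1}(Sf)\subset[WF^\tau(f)]_{C_0\delta}.
\]
\end{lem}

\pf Use $\eta'=(\eta_l)_{l\neq h}$ as the variables of integration. Up to a constant,
\[
\widehat{Sf}(\xi)=\int b(\xi,\eta')\,\hat f\Big(\xi-\sum_{l\neq h}\eta_l\Big)\prod_{l\neq h}\hat f_l(\eta_l)\,d\eta',
\]
where $b=\theta\prod_{l\neq h}\beta_l\prod_{l<j}G(|\xi|/2,P_l)$. We have $|b|\lesssim\jb\xi^{-1}$, and $\sum_{l\neq h}|\eta_l|\leq2J\delta|\xi|$ on the support of $b$. We make two observations.

First, suppose that $\jb\xi^\tau\hat f$ is square integrable over the directions within $5J\delta$ of a unit vector $\xi_0$. By Minkowski's inequality, $\jb\xi^{\tau+1}\widehat{Sf}$ is square integrable over the directions within $\delta$ of $\xi_0$.

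Second, $Sf$ is smooth outside an $O(\delta)$ neighborhood of $\supp f$. To see this, note that $P_l=\pm\frac\xi2+\nu_l$, where $\nu_l$ depends only on $\eta'$ and $|\nu_l|\leq2J\delta|\xi|$ on $\supp b$. In (\ref{mult}), write $F(|P|-k)$ as an integral over $t$, and keep $F(-|P|-k)$ as a symbol. Then $Sf(x)$ is a finite sum of superpositions of the integrals
\[
\int e^{i((x-y)\cdot\xi-\Phi)}a\,d\xi,\qquad\Phi=\sum_lt_l\Big(|P_l|-\frac{|\xi|}2\Big).
\]
The superpositions are taken against finite measures in $\eta'$, $y\in\supp f$ and $t_l\in[0,T]$. Uniformly in these parameters, on the support of $a$,
\[
|\partial_\xi^\alpha a|\lesssim|\xi|^{-|\alpha|},\qquad|\partial_\xi^\alpha\Phi|\lesssim|\xi|^{1-|\alpha|},\qquad|\nabla_\xi\Phi|\leq C_1\delta ,
\]
where $C_1$ depends only on $J$ and $T$. For $|x-y|\geq2C_1\delta$, repeated integration by parts in $\xi$ bounds all $x$-derivatives of these integrals uniformly.

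Now let $(x_0,\xi_0)\notin[WF^\tau(f)]_{C_0\delta}$, where $C_0=4C_1+6J$. Take a cutoff $\psi$ that equals $1$ within $3C_1\delta$ of $x_0$ and is supported within $4C_1\delta$ of it. Apply the first observation to $\psi f$ and the second to $(1-\psi)f$. $\blacksquare$

\section{Solution to the inverse problem}\label{sip}

\subsection{Determination of $WF^\sigma(q)$}

\noindent\underline{Proof of Theorem \ref{recover}}: Fix $J>s+s'+2+n$. Then $\theta E_J(q)$ is the Fourier transform of an element of $\B^{s+1}\cap H^{s+s'+2}$. By Lemma \ref{born}, (\ref{para}) and Lemma \ref{rem},
\begin{equation}\label{lin}
q_B=q+S_qq-\mathcal R_2(q,q)\quad\text{modulo }H^{s+s'+2},
\end{equation}
where $S_q$ is a finite signed sum of operators $S_{j,h}$. Put $g=q+S_qq$, which depends on $\delta$. Lemma \ref{micro} gives, for every $\tau$,
\[
WF^{\tau+1}(q)\subset WF^{\tau+1}(g)\cup[WF^\tau(q)]_{C_0\delta}.
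\]
We iterate this finitely many times, starting from some $\tau\leq0$, where $WF^\tau(q)$ is empty. Together with a direct use of Lemma \ref{micro}, this yields
\begin{equation}\label{near}
WF^\sigma(q)\subset[WF^\sigma(g)]_{C\delta},\qquad WF^\sigma(g)\subset[WF^\sigma(q)]_{C\delta},
\end{equation}
with $C$ independent of $\delta$.

Since $\mathcal R_2(q,q)\in H^{s+s'+1}$, for $\sigma\leq s+s'+1$ we have $WF^\sigma(g)=WF^\sigma(q_B)$ and $WF^\sigma(q_B-q)\subset[WF^{\sigma-1}(q)]_{C_0\delta}$. Wave front sets are closed, so letting $\delta\to0$ proves part 1.

For part 2, (\ref{conv}) shows that $q_B-q\in\B^{s+1}$ for $q=q_1$ and $q=q_2$. Hence $q_2-q_1\in\B^{s+1}+C^\infty$. As it has compact support, $q_2-q_1\in\B^{s+1}_c$. By Lemma \ref{rem},
\[
\mathcal R_2(q_2,q_2)-\mathcal R_2(q_1,q_1)=\mathcal R_2(q_2-q_1,q_2)+\mathcal R_2(q_1,q_2-q_1)\in H^{s+s'+2}.
\]
So (\ref{lin}) gives $q_1+S_{q_1}q_1=q_2+S_{q_2}q_2$ modulo $H^{s+s'+2}_{loc}$. Applying (\ref{near}) to both sides and letting $\delta\to0$, we obtain $WF^\sigma(q_1)=WF^\sigma(q_2)$ for $\sigma\leq s+s'+2$. The same identity and Lemma \ref{micro} then give the inclusion for $q_1-q_2$. $\blacksquare$

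\subsection{Hiding one packet}

From now on we take $\rho=2$ and $K=2$ in Lemma \ref{born}, and assume $|\xi|\geq2k_0$. Write
\[
D(V,p)=a_{V+p}-a_V .
\]

\begin{prop}\label{one}
Let $V,p\in C_0^\infty(\R^n)$ be real, with $\|V\|_{L^\infty}+\|p\|_{L^\infty}<1$. Assume that $\supp V\subset\{|x|<\frac32\}$, that $\supp p\subset\{|x|\leq1\}$, and that $p>0$ for $\frac1{10}<|x|<1$. Let $|y_0|\leq\frac1{20}$, let $|\xi_0|=1$, and let $M\geq3$ be an integer.

If $r$ is small enough, then the following holds for every real $b\in C_0^\infty$ supported within $r$ of $y_0$. Put
\[
c_N(x)=\frac{N^{-2s-2}}{(\log N)^2}\,b(x)\cos\big(\sqrt2N\xi_0\cdot(x-y_0)\big).
\]
There are real $f_N\in C_0^\infty(\{1<|x|<\frac32\})$ such that, as $N\to\infty$,
\[
\|f_N\|_s\to0,\qquad\sup_\xi\jb\xi^M\big|D(V+f_N,p+c_N)-D(V,p)\big|\to0 .
\]
\end{prop}

\pf The amplitudes and the $Q_j$ are covariant under rotations, and translations multiply them by a common factor of modulus one. We may therefore assume that $y_0=0$ and $\sqrt2\xi_0=e$, which is the setting of Section \ref{geo}. Put
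\[
\alpha_\nu=\frac{N^{-s-\nu/2}}{\log N},\qquad\varepsilon_\nu=\alpha_\nu^2N^{-2},\qquad\nu=0,1,\dots
\]
Thus $\varepsilon_{\nu+1}=N^{-1}\varepsilon_\nu$, and $c_N$ is $\varepsilon_0$ times a sum of two packets at $O$, with carriers $\pm e$. Call a family of functions of $\xi$ negligible if its product with $\jb\xi^M$ tends to $0$ uniformly as $N\to\infty$.

We will take $f$ to be a finite sum of packets at reflector sites, each multiplied by some $\alpha_\nu$. Then $\|f\|_s\lesssim1/\log N$. Define
\[
\mathcal E(f)=D(V+f,p+c_N)-D(V,p).
\]
Apply Lemma \ref{born} with $J=M$ and expand by multilinearity. Up to a negligible term, $\mathcal E(f)$ is the sum of $(-1)^{j-1}Q_j$ over all words of length $j\leq M$ that contain an inner letter and a packet at a site. Each packet comes with a coefficient tending to $0$, so the words with $\ell=0$ are negligible by Proposition \ref{packet}. By Corollary \ref{shrink}, the remaining words that are not admissible are also negligible, once the supports of the packets are small enough.

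We claim that, for $\nu=0,\dots,M$ and all small $r$, there is a real sum $f^\nu$ of the above kind such that
\begin{equation}\label{ind}
\mathcal E(f^\nu)=\varepsilon_\nu\sum_{0<|m|\leq M^{\nu+1}}\hat g_m(\xi-Nme)+\text{negligible},
\end{equation}
where the $g_m$ are envelopes. We also require the following.
\begin{itemize}
\item The sites and carriers in $f^\nu$ do not depend on $r$ or $b$. Each carrier is the normal times an integer of modulus at most $M^\nu$.
\item As $r\to0$, the supports of the packets shrink to their sites and the supports of the $g_m$ shrink to $0$, uniformly in $b$.
\end{itemize}
Consequently only finitely many words occur in the whole argument, and a single choice of $r$ serves for all of them.

For $\nu=0$, take $f^0=0$. Every word then contains a packet of $c_N$. Proposition \ref{packet}, Lemma \ref{rays} and Corollary \ref{shrink} give the claim, since bounded scalar factors can be absorbed into envelopes.

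Suppose that $f^\nu$ has been constructed. Use Lemma \ref{fact} to write each $-g_m$ as a sum of two terms of the form (\ref{form}), with a radius that tends to $0$ with $r$. To each term assign its own reflector, not used before, with $\epsilon_\mu m>0$. Let $v,w$ be the packets given by Proposition \ref{echo}, and put
\[
f^{\nu+1}=f^\nu+\alpha_\nu\sum(v+\bar v+w+\bar w),
\]
where the sum runs over the new reflectors.

We must account for the admissible words that contain a new packet. Such a word contains at least two new packets. Indeed, if it contained just one, the carriers at that site would have a nonzero sum. By Lemma \ref{rays}, the word would then also contain a packet at the other site of the same reflector, and that packet would be new.

The word also has an inner letter, so its length $j$ is at least $3$. By Proposition \ref{packet} and Lemma \ref{rays}, it contributes
\[
\alpha_\nu^2N^{1-j}\,\hat g(\xi-Nme)+\text{negligible},
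\]
where $g$ is an envelope and $0<|m|\leq M^{\nu+2}$. There are two cases.

\vskip.2cm\noindent\underline{Case 1}: $j\geq4$, or the word contains a packet of $c_N$. There is then an extra factor $O(N^{-1})$ or $O(\varepsilon_0)$ relative to $\varepsilon_\nu$. The contribution has the form allowed in (\ref{ind}) at step $\nu+1$.

\vskip.2cm\noindent\underline{Case 2}: The word consists of $p$ and two new packets. It has no packet at $O$, so alternative (b) of Lemma \ref{rays} holds. The two packets belong to one reflector, and $p$ stands between them. The condition $\epsilon_\mu m>0$ excludes $\bar v$ and $\bar w$. The word is therefore $(v,p,w)$ or $(w,p,v)$. By Proposition \ref{echo}, these words add up to $-\varepsilon_\nu\sum_m\hat g_m(\xi-Nme)$, plus terms allowed at step $\nu+1$.

\vskip.2cm
The sum in (\ref{ind}) is thus cancelled. The support conditions follow from Proposition \ref{echo} and Corollary \ref{shrink}, and the claim is proved.

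Finally, $\jb\xi^M|\hat g_m(\xi-Nme)|\lesssim N^M$ and $\varepsilon_MN^M\to0$. Hence $\mathcal E(f^M)$ is negligible, and we take $f_N=f^M$. In the original coordinates the reflector sites satisfy $1.05<|x|<1.25$, so $f_N$ has the required support. $\blacksquare$

\subsection{Hiding a wave front set}

\noindent\underline{Proof of Theorem \ref{hide}}: We may assume $\varepsilon<1$. Choose a sequence $(y_j,\xi_j)\in\Gamma$, with $|\xi_j|=1$, such that every point of $\Gamma\cap\{|\xi|=1\}$ is the limit of a subsequence. Let $V_0=0$. Let $p_0\in C_0^\infty$ be positive for $|x|<1$ and zero elsewhere, with $\|p_0\|_s<\varepsilon/2$.

At stage $j\geq1$, apply Proposition \ref{one} to $V_{j-1}$, $p_{j-1}$ and $(y_j,\xi_j)$, with $M=j+2$. Take $r\leq\frac1{20j}$ and a function $b_j\not\equiv0$ with $0\leq b_j\leq1$. For a large value $N=N_j$, denote the resulting functions by $f_j$ and $c_j$, and put
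\[
V_j=V_{j-1}+f_j,\qquad p_j=p_{j-1}+c_j .
\]
Let $\lambda_j=\sqrt2N_j$ and $h_j=b_je^{-i\lambda_j\xi_j\cdot(x-y_j)}$. We choose $N_j\geq j+3$ so large that
\begin{align}
&\|f_j\|_s+\|c_j\|_s\leq2^{-j-1}\varepsilon,\label{c1}\\
&|D(V_j,p_j)-D(V_{j-1},p_{j-1})|\leq2^{-j}\jb\xi^{-j},\label{c2}\\
&|\hat b_j(\zeta)|\leq2^{-j}\jb\zeta^{-2j}\quad\text{for }|\zeta|\geq\lambda_j^{1/2},\label{c3}\\
&\Big|\int(c_1+\dots+c_j)h_j\Big|\geq2N_j^{-2s-2-1/j},\label{c4}\\
&\Big|\int c_jh_l\Big|\leq2^{-j}N_l^{-2s-3}\quad\text{for }l<j.\label{c5}
\end{align}
Condition (\ref{c4}) can be met because $\int c_jh_j$ is asymptotic to $\frac12N_j^{-2s-2}(\log N_j)^{-2}\int b_j^2$, while the earlier terms contribute $O(N_j^{-\infty})$. Since $c_j$ is supported in $\{|x|\leq\frac1{10}\}$, the pair $V_j,p_j$ again satisfies the hypotheses of Proposition \ref{one}.

Set
\[
c=\sum_jc_j,\qquad q_1=\sum_jf_j,\qquad q_2=q_1+p_0+c .
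\]
By (\ref{c1}), these potentials lie in $\B^s_c$ and have norm less than $\varepsilon$. Part 1 of the theorem holds by construction.

Smooth compactly supported potentials have rapidly decreasing amplitudes, by (\ref{conv}) and Lemma \ref{born}. The amplitude also depends continuously on the potential in $L^\infty$. Thus (\ref{c2}) gives, for every $L$,
\[
|a_{q_2}-a_{q_1}|\leq|D(V_L,p_L)|+\sum_{j>L}2^{-j}\jb\xi^{-j}\lesssim\jb\xi^{-L}.
\]
Lemma \ref{born} extends this to derivatives, which proves part 3.

In the unit ball, $q_2-c$ is smooth. It remains to compute the wave front sets of $c$.

Let $(x,\xi)\notin\Gamma$. Since $\Gamma$ is closed and symmetric, there are a neighborhood $U$ of $x$, a cone $W$ about $\xi$, and a constant $\gamma>0$ with the following property. For each large $j$, either $c_j=0$ on $U$, or
\[
|\eta\pm\lambda_j\xi_j|\geq\gamma(|\eta|+\lambda_j)\quad\text{for }\eta\in W .
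\]
In the second case, (\ref{c3}) gives $|\hat c_j(\eta)|\leq2^{-j}\jb{\gamma\eta}^{-2j}$ on $W$ for large $j$. As each $c_j$ is smooth, the sum of these terms has a Fourier transform that decreases rapidly in $W$. Hence $WF(c)\subset\Gamma$.

Conversely, let $(x,\xi)\in\Gamma$ with $|\xi|=1$, and suppose that $(x,\xi)\notin WF^\sigma(c)$ for some $\sigma>2s+2$. Let $\psi$ be a corresponding cutoff, and pass to a subsequence with $(y_j,\xi_j)\to(x,\xi)$. For large $j$ we have $h_j=\psi h_j$, so
\[
\Big|\int ch_j\Big|\lesssim\int|\widehat{\psi c}(\eta)|\,|\hat b_j(\lambda_j\xi_j-\eta)|\,d\eta\lesssim\lambda_j^{-\sigma}+\lambda_j^{n-j}.
\]
Here we split the integral at $|\eta-\lambda_j\xi_j|=\lambda_j^{1/2}$, and used the Cauchy--Schwarz inequality and (\ref{c3}). On the other hand, (\ref{c4}) and (\ref{c5}) give $|\int ch_j|\geq N_j^{-2s-2-1/j}$. These bounds contradict each other as $j\to\infty$. Therefore
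\[
\Gamma\subset WF^\sigma(c)\subset WF(c)\subset\Gamma ,
\]
which proves part 2. $\blacksquare$

\begin{rem}
Suppose that $\Gamma$ is a single line of covectors over the origin. We can use the same axes at every stage, let the numbers $d_\mu$ approach $1.15$, and let the radii of the supports tend to $0$. Then $q_1$ is singular at no more than four points. The potential $q_2$ is singular at those points and also at the origin, and the two have the same backscattering modulo $C^\infty$.
\end{rem}

\end{document}
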